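# The Storage Cost of Asynchronous Shared Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider emulating a $D$-bit register with $\nu$ writers on $N$ asynchronous servers, of which $f<N/2$ may crash. Put $\mu=\min(\nu,f+1)$ and $\rho=(N-f+\mu)/(\mu+1)$. We show that, up to lower-order terms, the optimal storage per server lies between $D/\rho$ and $D/\lfloor\rho\rfloor$. (The lower bound is slightly weaker if $\nu>f$ and servers exchange messages.) The optimal total storage is always $\Theta(\mu D)$. The lower bound allows arbitrary coding across versions, any number of protocol phases, and unlimited client memory and channel capacity. Previous bounds of this generality gave a total below $4D$. This answers a question of Cadambe, Wang and Lynch (PODC 2016), and shows that the cost predicted by multi-version coding binds every deterministic protocol. The proof applies Sperner's lemma to a family of executions indexed by a cube.

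## 1. Introduction

An erasure code stores a fixed $D$-bit value on $N$ servers, tolerating $f$ crashes, with $D/(N-f)$ bits per server. Under concurrent asynchronous updates, known protocols must keep several versions or fall back on replication. Can a better code or protocol avoid this?

### Previous results

**Multi-version coding.** Wang and Cadambe [13] studied a non-interactive abstraction in which each server encodes the versions it has received. With $u$ versions and decoding from $c$ servers, they proved that $uD/(c+u-1)-O(1)$ bits per server are necessary. Ali and Cadambe [1] extended this to correlated versions. These bounds do not apply to interactive protocols, where clients can retry, coordinate and help one another.

**Arbitrary protocols.** Cadambe, Wang and Lynch [6] proved per-server bounds of $2D/(N-f+1)-o(D)$ without server-to-server messages (*gossip*) and $2D/(N-f+2)-o(D)$ with gossip. Their bounds on total storage are $N$ times these, hence below $4D$. To my knowledge these are the best previous bounds for unrestricted algorithms.

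**Restricted protocols.** If each write sends information about its value in only one phase, [6] gives $\mu D/(N-f+\mu-1)-o(D)$ per server. Spiegelman, Cassuto, Chockler and Keidar [12] proved a total of $\Omega(\min(f,\nu)D)$, assuming that every stored bit belongs to a single write and also charging for data held outside the servers. This assumption, shared by [3], forbids even storing $v_1\oplus v_2$.

**Algorithms.** Replication [2] uses $(2f+1)D$ bits in total. For bounded concurrency, Zorgui et al. [15] use $D/\lceil (N-2f)/(\nu+1)\rceil$ bits per server, and their reads terminate if at most $\nu$ writes overlap them. The smaller cost in [9] is a steady-state cost, since full replicas pass through the servers.

This left open Question 2 of [6]:

> Can we develop an algorithm whose storage cost, when $f$ is proportional to $N$, is as small as $o(f)\log_2|\mathcal V|$ and does not grow with the number of active writes?

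Here $\log_2|\mathcal V|=D$. We show that the answer is no.

### New results

Throughout, $N\ge2$, $0\le f<N/2$, $\nu\ge1$, logarithms are binary, and
$$\mu=\min(\nu,f+1),\qquad \rho=\frac{N-f+\mu}{\mu+1}.$$
Let $g=1$ for algorithms without gossip and $g=2$ for algorithms with gossip. Let $\mu'=\mu$, except that $\mu'=\mu+1$ when there is gossip and $\nu>f$.

**Theorem 1 (lower bound).** Consider any lock-free emulation of a regular $D$-bit register with $\nu$ writers.

1. Some server has storage cost at least
$$\frac{\mu+1}{N-f+\mu'}\,D-O(\log N).$$
2. The total storage cost is at least
$$\frac{N(\nu+1)}{N-f+g\nu}\,D-O(N\log N)\quad\text{if } g\nu\le f,$$
and at least $(f+1)D/g-O(N\log N)$ otherwise.

**Theorem 2 (upper bound).** There is a wait-free atomic emulation without gossip in which each server stores at most
$$D/\lfloor\rho\rfloor+O(C\log(CDMN))$$
bits. Here $C$ is the number of clients and $M$ bounds the number of operations.

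The second term is the customary timestamp and bookkeeping overhead. It is $o(D)$ for a fixed system with $\log M=o(D)$, while Theorem 1 already holds for $M=\mu+2$.

The two theorems match within a constant factor for all parameters. When $\rho$ is an integer and $\mu'=\mu$, they determine the optimal per-server cost exactly to first order. For example, take $N=21$, $f=10$ and $\nu=9$. The previous unrestricted bound without gossip was $D/6$ per server. The optimum is $D/2$, with or without gossip.

The proof also removes the coding assumption from [12]. In that model the servers are fault-prone *base objects* supporting arbitrary atomic read-modify-write (RMW) operations.

**Theorem 3.** Fix $N$ and $f\ge1$. Every lock-free regular emulation with $\nu$ writers from RMW base objects reaches a configuration in which the base objects alone hold at least $(\min(\nu,f)+1)D-o(D)$ bits.

Corollary 9 similarly extends the bound of [1] for correlated versions to interactive protocols.

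### The idea

We construct $\mu+1$ executions that end in almost the same server states, but after which a read returns $\mu+1$ different values. Those few states must then encode all the values.

The use of Sperner's lemma comes from the impossibility of set agreement [4, 8, 11]. Arranging executions on Kuhn's triangulation follows the synchronous lower bound of Chaudhuri, Herlihy, Lynch and Tuttle [7]. The final counting step follows [6, 13]. The main new ingredient is a family of asynchronous schedules in which neighbouring executions differ at no more than two processes, even after all pending messages are delivered.

## 2. Model

We use the message-passing model of [6]. There are $N$ servers, $\nu$ writers and at least one reader. Each client has channels to and from each server. With gossip, servers also have channels to one another.

Processes are I/O automata. Receiving a message changes only the receiver's state. A *step* is a locally controlled action, and it sends at most one message. Channels are asynchronous and reliable: a message sent to a correct process is eventually delivered, even if its sender crashes.

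Up to $f$ servers and any number of clients may crash, undetectably. An execution is *fair* if correct processes are scheduled fairly and receive all messages sent to them.

The *storage cost* of server $i$ is $b_i=\log|S_i|$, where $S_i$ is its set of states. Clients and channels are not charged.

We make one convention explicit: **no message is sent to a reader before its first read is invoked.** Any lower bound, including those of [6], needs such a convention. Otherwise every value could be streamed bit by bit into the uncharged channels leading to the readers.

The lower bound uses only two properties. Every wait-free atomic (linearizable) register has both.

- **Regularity.** A read returns the value of some write $w$ invoked before the read returns, such that no other write both starts after $w$ returns and returns before the read starts. The initial value counts as a first write.
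- **Lock-freedom.** In a fair execution with at most $f$ server crashes, whenever a correct client has a pending operation, some operation later returns.

We fix all nondeterministic choices and let each process cycle through its tasks. A step with nothing enabled does nothing. Thus the next step of a process is determined by its history, and a process that takes infinitely many steps is scheduled fairly.

## 3. The main inequality

Let $A$ be a nonempty set of tuples $(v_0,\dots,v_\mu)$ of pairwise distinct values. We need regularity and lock-freedom only in executions of the following form, for tuples in $A$. First, writer 1 writes $v_0$. Then each writer $j\le\mu$ invokes at most one further write, with value $v_j$. At most one read is invoked, after all writers have crashed.

**Proposition 4.**

(a) For every set $Q$ of $N-f$ servers,
$$\sum_{i\in Q}b_i+g\mu\max_{i\in Q}b_i\ \ge\ \log|A|-3\mu\log(N+1).$$

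(b) We have
$$\max_i b_i\ \ge\ \frac{\log|A|}{N-f+\mu'}-3\log(N+1).$$

Fix a tuple in $A$. The *participants* are the servers and writers $1,\dots,\mu$. Number them $1,\dots,n$ in any order, where $n=N+\mu$. The letters $p,q$ denote participants and also their numbers. Other clients take no steps until Section 3.4.

### 3.1 A cube of executions

**Walls.** Put $\varepsilon_t=(3n+1)^{-t}$. Define finite sets of *walls* by $W^0=\{0\}$ and
$$W^t=W^{t-1}\cup\Big(\{w\pm p\varepsilon_t:\ w\in W^{t-1},\ 1\le p\le n\}\cap[0,1]\Big).$$
By induction, the points of $W^{t-1}$ are multiples of $\varepsilon_{t-1}$. Hence
$$\text{distinct points of } W^{t-1}\text{ are more than } 2n\varepsilon_t \text{ apart.}\tag{1}$$
All walls are smaller than $\sum_{t\ge1}n\varepsilon_t=1/3$.

By (1), each new wall has a unique representation $w\pm p\varepsilon_t$ and does not lie in $W^{t-1}$. We say that $p$ *owns* it.

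Place a copy of the walls on each coordinate of $[0,1]^\mu$. In coordinate $j$, the wall $0$ is owned by writer $j$. Let $W_j^t(p)$ be the set of walls in $W^t$ that $p$ owns in coordinate $j$. For $x\in[0,1]^\mu$ put
$$d_p^t(x)=\min_j\operatorname{dist}\big(x_j,W_j^t(p)\big),$$
where the distance to the empty set is $\infty$.

**The execution $E(x)$.** Start with a prefix that does not depend on $x$. Writer 1 invokes a write of $v_0$, and the participants run round-robin, with immediate delivery, until it returns. It does return, by lock-freedom.

In stage 0, invoke a write of $v_j$ at writer $j$ for every $j$ with $x_j>0$. Each stage $t=1,2,\dots$ then has two parts.

1. Each participant $p$ in turn takes one step if
$$d_p^{t-1}(x)>p\varepsilon_t.\tag{2}$$
Otherwise $p$ is *blocked* in this stage.
2. Each undelivered message sent by $p$ to a participant $q$ in a stage $s<t$ is delivered if
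$$d_p^{s-1}(x)>p\varepsilon_s+q\varepsilon_t.\tag{3}$$
Deliveries occur in lexicographic order of $(s,p)$.

Every message between participants is eventually delivered. Indeed, if $p$ sent it in stage $s$, then $d_p^{s-1}(x)>p\varepsilon_s$, so (3) holds for large $t$.

The schedule also respects FIFO order. Suppose a later message from $p$ to $q$ passes its test in stage $t$. Then $d_p^{s}(x)>q\varepsilon_t$. For each $w\in W_j^{s-1}(p)$, one of the walls $w\pm p\varepsilon_s$ lies between $w$ and $x_j$. So the message from stage $s$ passes too.

### 3.2 A participant notices only its own walls

The *history* of a participant lists its invocations, steps and receipts, with their stages. It also records the sender and sending stage of each received message.

For $x,y\in[0,1]^\mu$, let $I_j$ be the closed interval between $x_j$ and $y_j$ if $x_j\ne y_j$, and let $I_j=\emptyset$ otherwise. Write $x\sim_q^t y$ if $I_j\cap W_j^t(q)=\emptyset$ for all $j$.

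**Lemma 5.** If $x\sim_q^t y$, then $q$ has the same history through stage $t$ in $E(x)$ and $E(y)$.

*Proof.* We use strong induction on $t$, for all $q$ at once. For $t=0$ only the invocation matters. If $q$ is writer $j$, then $0\notin I_j$, so $x_j>0$ exactly when $y_j>0$.

Let $t\ge1$. Since $x\sim_q^{t-1}y$, the histories agree through stage $t-1$.

Test (2) for $q$ is a conjunction of conditions $|x_j-w|>q\varepsilon_t$ with $w\in W^{t-1}$. Any threshold $w\pm q\varepsilon_t$ in $[0,1]$ is a wall of $q$, so it is not in $I_j$. The test therefore has the same outcome at $x$ and $y$, and $q$ takes the same step or none.

Now fix $p$ and $1\le s<t$. The thresholds of test (3) are $w\pm(p\varepsilon_s+q\varepsilon_t)$ with $w\in W_j^{s-1}(p)$. Any such threshold in $[0,1]$ is a wall of $q$, created from $w\pm p\varepsilon_s\in W^{t-1}$. So (3) also has the same outcome at $x$ and $y$. If it fails, neither execution delivers a stage-$s$ message from $p$ to $q$ in stage $t$.

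Suppose it holds. Then no $I_j$ contains a point $w\in W_j^{s-1}(p)$. Otherwise both endpoints of $I_j$ would be farther than $p\varepsilon_s+q\varepsilon_t$ from $w$, and $I_j$ would contain the wall $w+p\varepsilon_s+q\varepsilon_t$ of $q$.

Hence $x\sim_p^{s-1}y$, and by induction $p$ has the same history through stage $s-1$. By (3), $p$ is unblocked in stage $s$ in both executions, so it takes the same step. If that step sends a message to $q$, the common history of $q$ determines whether the message was delivered before stage $t$.

Thus $q$ receives the same messages in stage $t$, in the same order. ∎

### 3.3 Progress and adjacency

**Lemma 6.** There is an $R$ such that, for every $x$ with $\max_jx_j=1$, one of the writes of $v_1,\dots,v_\mu$ returns within the first $R$ stages of $E(x)$.

*Proof.* Fix such an $x$ and let $J=\{j:x_j>0\}$. Say that coordinate $j$ blocks $p$ in stage $t$ if $\operatorname{dist}(x_j,W_j^{t-1}(p))\le p\varepsilon_t$.

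By (1), a coordinate blocks at most one participant in each stage. A coordinate equal to 1 blocks nobody. A coordinate $x_j=0$ blocks only writer $j$. So each stage blocks at most $\mu-1\le f$ participants, and at most $|J|-1$ of the writers in $J$.

The participants that take only finitely many steps are all blocked in every sufficiently late stage, so the same two bounds apply to them. Regard them, and all non-participants, as crashed. Then $E(x)$ is fair, at most $f$ servers crash, and some writer in $J$ is correct. By lock-freedom, some writer $p$ returns in some stage $t$.

If $\|y-x\|_\infty<d_p^{t-1}(x)-p\varepsilon_t$, then $x\sim_p^{t-1}y$ and $p$ is unblocked in stage $t$ of $E(y)$. By Lemma 5, $p$ returns in that stage too. These neighbourhoods cover the compact set $\{x:\max_jx_j=1\}$. Take a finite subcover, and let $R$ be its largest stage. ∎

Let $\Gamma(x)$ be the configuration obtained by running $E(x)$ for $R$ stages and then delivering all remaining messages between participants, in lexicographic order of $(s,p)$. No further steps are taken. This configuration is reachable without any crash, and all channels into servers are empty in it.

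**Lemma 7.** Suppose $x$ and $y$ differ only in coordinate $j$, and $I_j$ contains exactly one point $w$ of $W^R$. Let $p$ be its owner. Then the process states in $\Gamma(x)$ and $\Gamma(y)$ differ at most at $p$ and at one participant to which $p$ has a channel. In particular, at most $g$ servers differ.

*Proof.* By Lemma 5, every $q\ne p$ has the same history through stage $R$.

Let $s$ be least with $w\in W^s$. For $s<t\le R$, each of $w\pm p\varepsilon_t$ is either negative or another wall, so neither lies in $I_j$. Hence $x_j$ and $y_j$ are both within $p\varepsilon_t$ of $w$. So in both executions $p$ is blocked in stages $s+1,\dots,R$.

If $s=0$, then $p$ takes no step in any stage. If $s\ge1$, then $x\sim_p^{s-1}y$, so $p$ has the same history through stage $s-1$. In stage $s$ it either takes the step determined by that history or is blocked.

The messages sent by $p$ in the two executions therefore differ by at most one message. Every participant other than $p$ and the addressee of that message receives the same final deliveries. ∎

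### 3.4 Reading from server states

A *view* is a set of $N-f$ pairs (server, state) with distinct servers. Define $\operatorname{dec}(\text{view})$ by the following experiment. Start those servers in those states and a fixed reader in its initial state, with empty channels and with all other processes crashed. Invoke a read, and run a fixed fair schedule with the task cycles started afresh. Then $\operatorname{dec}$ is the value returned, if there is one.

This partial function depends only on the algorithm. In particular, it does not depend on the tuple $(v_0,\dots,v_\mu)$.

Suppose the view is taken from $\Gamma(x)$. The reader has taken no steps there, and no messages are in transit to it or to any server. So the experiment is a fair continuation of $\Gamma(x)$ with exactly $f$ server crashes. The read returns by lock-freedom.

By regularity, the read returns $v_\ell$ for a unique $\ell\in\{0,\dots,\mu\}$. Call $\ell$ the *label* of the view. Regularity and Lemma 6 give
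$$x_j=0\ \Rightarrow\ \ell\ne j,\qquad\qquad \max_jx_j=1\ \Rightarrow\ \ell\ne0.\tag{4}$$

We use the following cubical form of Sperner's lemma (compare [10]).

**Lemma 8.** Label the points $u\in\{0,\dots,m\}^\mu$ with $0,\dots,\mu$. Suppose that label $j\ge1$ is never used where $u_j=0$, and that label 0 is never used where some $u_j=m$. Then there are points $u^0,\dots,u^\mu$ carrying all $\mu+1$ labels, such that the differences $u^i-u^{i-1}$ are the $\mu$ unit vectors in some order.

*Proof.* Such chains are the simplices of Kuhn's triangulation of $[0,m]^\mu$. Extend the indicator function of label $i$ affinely over each simplex, obtaining a continuous function $\phi_i\ge0$. Then $\sum_i\phi_i=1$.

For $j\ge1$, the function $\phi_j-\phi_0$ is nonpositive on the face $u_j=0$ and nonnegative on the face $u_j=m$. The Poincaré–Miranda theorem states that $\mu$ continuous functions on a $\mu$-cube with these signs have a common zero. At that point every $\phi_i$ equals $1/(\mu+1)$, so a simplex containing it carries all labels. ∎

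### 3.5 Proof of Proposition 4

List $W^R$ as $0=w_1<\dots<w_m$. Put $a_0=0$, $a_m=1$, and $a_l=(w_l+w_{l+1})/2$ for $0<l<m$. Then $[a_{l-1},a_l]$ contains exactly one point of $W^R$, namely $w_l$.

**Part (a).** Give $u\in\{0,\dots,m\}^\mu$ the label of the view of $Q$ in $\Gamma(a_{u_1},\dots,a_{u_\mu})$. By (4) and Lemma 8, there is a chain of $\mu+1$ views that decode to $v_0,\dots,v_\mu$ in some order. By Lemma 7, consecutive views differ in at most $g$ states.

Applying $\operatorname{dec}$ therefore recovers the tuple from the first view, $g$ pairs (server, new state) for each of the $\mu$ moves, and the order of the labels. This holds for every tuple in $A$, so
$$|A|\le(\mu+1)!\,\Big(\prod_{i\in Q}|S_i|\Big)\Big(N\max_{i\in Q}|S_i|\Big)^{g\mu}.$$
Since $(\mu+1)!\le(N+1)^\mu$ and $g\le2$, part (a) follows.

**Part (b).** We now let the reader avoid the owner of each wall being crossed. Use the grid $\{0,\dots,3m\}^\mu$, and interpret its $j$th coordinate as follows.

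| $u_j$ | $x_j$ | participant vetoed by coordinate $j$ |
|---|---|---|
| $3l-2$ | $a_{l-1}$ | the owner of $w_l$ |
| $3l-1$ | $a_l$ | the owner of $w_l$ |
| $3l$ | $a_l$ | none |

If $\mu=f+1$, ignore the vetoes of the last coordinate. Then at most $f$ servers are vetoed at any grid point. Assign to $u$ the view of the first $N-f$ non-vetoed servers in $\Gamma(x)$. Again (4) and Lemma 8 give a chain carrying all labels.

An *edit* of a view deletes one pair and inserts one pair, possibly the same one. Each move along the chain is of one of two kinds.

- The point $x$ stays fixed and at most one veto is added or removed. This is one edit.
- The vetoes stay fixed and $x$ crosses one wall. If the owner is vetoed, Lemma 7 shows that this is one edit. The owner can be non-vetoed only in coordinate $f+1$, and then the move costs at most $g$ edits.

Each coordinate moves once, so the chain needs at most $\mu'$ edits. Let $S=\max_i|S_i|$. There are at most $(NS)^{N-f}$ first views and at most $N^2S$ choices for each edit. If $\mu'=\mu+1$, we also record which of the $\mu$ moves uses two edits. That choice and the order of the labels together have at most $(N+1)^{\mu'}$ possibilities. Hence
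$$|A|\le(N+1)^{\mu'}(NS)^{N-f}(N^2S)^{\mu'}\le\big((N+1)^3S\big)^{N-f+\mu'}.\qquad∎$$

## 4. Consequences

### Proof of Theorem 1

If $2^{D-1}<\mu$, then $D=O(\log N)$ and the claims are trivial. Otherwise let $A$ contain all tuples of distinct values, so that $\log|A|\ge(\mu+1)(D-1)$. Part 1 follows from Proposition 4(b).

For part 2, let $Q$ consist of the $N-f$ servers of smallest cost. Put $\sigma=\sum_{i\in Q}b_i$ and $\beta=\max_{i\in Q}b_i$. The total cost is at least $\sigma+f\beta$, and $\beta\le\sigma\le(N-f)\beta$. We claim that
$$\sigma+f\beta\ge\theta(\sigma+g\mu\beta),\qquad
\theta=\begin{cases}N/(N-f+g\mu)&\text{if } g\mu\le f,\\ (f+1)/(g\mu+1)&\text{if } g\mu>f.\end{cases}$$
In the first case, equality holds at $\sigma=(N-f)\beta$, and $\theta\ge1$ gives the inequality for smaller $\sigma$. In the second case, equality holds at $\sigma=\beta$, and $\theta<1$ gives it for larger $\sigma$.

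Since $\theta\mu\le N$, Proposition 4(a) bounds the total from below by $\theta(\mu+1)D-O(N\log N)$. The first case is exactly $g\nu\le f$, and there $\mu=\nu$. In the second case, $\theta(\mu+1)\ge(f+1)/g$. ∎

### Proof of Theorem 3

In this model a client triggers RMWs, each of which may later take effect atomically and respond. Fairness requires this only for RMWs of correct clients on correct objects. Object states are bit strings.

Use only $\min(\nu,f)$ writers, so that $\mu\le f$. Represent each base object by a server that holds the object's state and a queue of received requests. A server step applies the first queued request and sends the response. Fair executions of this system give fair RMW executions, so Sections 3.1–3.3 apply.

Now let a view record only object states. Define $\operatorname{dec}$ by a read in the RMW model during which the pending RMWs of the crashed writers never take effect. This is a fair continuation, so (4) holds.

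Take the chain from the proof of Proposition 4(b). The final deliveries in $\Gamma(x)$ change only the queues of the servers. So, by Lemma 5, crossing a wall changes no object state except that of the wall's owner.

Each coordinate moves exactly once along the chain. If its move crosses a wall, then it vetoes that wall's owner at every point of the chain. Consequently **all $\mu+1$ views are restrictions of a single reachable vector of object states.**

That vector and $\mu+1$ sets of servers determine the tuple. Suppose the objects never hold more than $L$ bits in total. Then there are at most $2^L(L+1)^N$ such vectors, and for large $D$,
$$L+N\log(L+1)+N(\mu+1)\ge(\mu+1)(D-1).$$
Thus $L\ge(\mu+1)D-o(D)$. ∎

### Correlated versions

**Corollary 9.** Let $V=\sum_{i\le r}\binom Di>\mu$. Suppose an algorithm is required to be correct only in the executions of Section 3 in which $v_{j-1}$ and $v_j$ are at Hamming distance at most $r$ for all $j$. Then some server has storage cost at least
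$$\frac{D+\mu\log(V-\mu)}{N-f+\mu'}-3\log(N+1).$$

*Proof.* There are at least $2^D(V-\mu)^\mu$ such tuples with distinct entries. Apply Proposition 4(b). ∎

For $\mu'=\mu$, this is the zero-error bound of Ali and Cadambe [1], with $c=N-f$ and $\mu+1$ versions, up to an additive term independent of $D$. It now holds for interactive protocols.

## 5. A matching algorithm

We prove Theorem 2. Tags and quorums come from [2], and the separate finalization of tags from [5]. Keeping only the newest code symbol comes from [13, 15]. Helping a reader in small pieces is also used in [14]. The additional idea is to limit the number of partially written values to $f+1$, however many writers there are.

Let
$$k=\left\lceil\frac{N-f}{\mu+1}\right\rceil=\lfloor\rho\rfloor.$$
Encode a value $v$ by a Reed–Solomon code into symbols $\Phi_1(v),\dots,\Phi_N(v)$, any $k$ of which determine $v$. Each symbol has $\max(\lceil D/k\rceil,\lceil\log N\rceil)$ bits.

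A *tag* is a pair (integer, writer identifier), ordered lexicographically. The initial value has the least tag $\tau_0$.

### Servers

A server holds one pair $(\mathit{tag},\mathit{sym})$, a second tag $\mathit{fin}$, and a counter. Initially both tags are $\tau_0$, the symbol encodes the initial value, and the counter is 0. The server handles four requests.

- **PUT$(\tau,y)$.** If $\tau>\mathit{tag}$, replace the pair by $(\tau,y)$. Send no reply.
- **SYNC$(\tau)$.** Set $\mathit{fin}\leftarrow\max(\mathit{fin},\tau)$. Reply with $(\mathit{fin},\mathit{tag},\mathit{sym})$ as they stand when the reply is sent.
- **RELAY.** Forward a short packet to a named client, then acknowledge.
- **APPEND$(\tau)$.** Increment the counter to a value $h$, send the entry $(h,\tau)$ to every writer, then acknowledge.

For each server, a client has at most one unanswered request of each of the last three types. It keeps further requests in local FIFO queues, which it serves even between operations. A server therefore needs only $O(1)$ short records per client. PUT messages are never queued.

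A client *relays* a string through a server by cutting it into packets. Each packet carries one bit, the sender and addressee, a serial number, the bit's position and the string's length. Once all packets are acknowledged, they have all been sent to the addressee. A correct addressee then obtains the string regardless of later crashes.

With at most $M$ operations, every tag, counter and packet has $O(\log(CDMN))$ bits. This gives the storage bound in Theorem 2.

### Clients

Clients use three procedures.

**sync$(\tau)$** issues SYNC$(\tau)$ to all servers, waits for $N-f$ replies to these requests, and returns the largest $\mathit{fin}$ received.

**put$(\tau,v)$** sends PUT$(\tau,\Phi_i(v))$ to each server $i$ in turn.

**disperse$(\tau,v)$** is simply put$(\tau,v)$ if $\nu\le f+1$. Otherwise it works as follows.

- For each $i\in\{1,\dots,f+1\}$ in parallel, the caller relays $(\tau,v)$ through server $i$ to all writers. It waits for the acknowledgements, and then issues APPEND$(\tau)$ to server $i$.
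- For each such $i$, every writer runs a permanent background thread. For $h=1,2,\dots$ in order, the thread waits for the entry $(h,\tau')$ from server $i$ and for the value $v'$ of $\tau'$. It then executes put$(\tau',v')$.
- The call returns when one of the caller's own threads finishes put$(\tau,v)$.

The register operations are as follows.

**Write$(v)$.** Let $z=\text{sync}(\tau_0)$. Form $\tau$ from the integer of $z$ plus one and the writer's identifier. Execute disperse$(\tau,v)$, then sync$(\tau)$, and return.

**Read.** Let $z=\text{sync}(\tau_0)$. Poll every server repeatedly with SYNC$(\tau_0)$ until $k$ distinct servers have supplied symbols with a common tag $\tau\ge z$. Decode $v$, execute put$(\tau,v)$ and then sync$(\tau)$, and return $v$.

**Helping.** When a read begins, the reader also relays a uniquely numbered request through every server to every writer. A writer answers on completing the first write that it invokes after receiving the request. It does so by relaying the request number and that write's $(\tau,v)$ to the reader through every server, in the background. If an answer arrives while that read is still pending, the read returns $v$, with tag $\tau$.

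### Atomicity

When an operation with tag $\tau$ returns, sync$(\tau)$ has been completed, either by the operation or by its helper. Any two sets of $N-f$ servers intersect. So every operation invoked later has tag at least $\tau$, and strictly greater if it is a write. This includes a later helped read, because the helping write is invoked after that read.

It follows that distinct writes have distinct tags. Each read returns the value of the write with its tag, and that write was invoked before the read returned.

Take the completed operations and the incomplete writes whose values were read. Order them by tag. Within one tag, put the write first and then the reads in order of invocation. This order respects real time and the register's specification, so it is a linearization.

### Wait-freedom

Call a tag *started* once some client begins a put with it, and *dispersed* once some client finishes such a put. The tag $\tau_0$ counts as both.

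**Lemma 10.** At any time, at most $\mu$ tags are started but not dispersed.

*Proof.* Readers put only tags that are already started, so each such tag was started by a writer. If $\nu\le f+1$, each writer has at most one unfinished put.

Otherwise, fix $i\le f+1$. A thread that begins the put for entry $h$ of server $i$ has finished the puts for all earlier entries. So among the entries of server $i$ whose put has begun, only the last can be undispersed. This gives at most $f+1$ tags. ∎

Consider a fair execution. At a correct client, sync and put always terminate.

*Writes.* It remains to check disperse when $\nu>f+1$. Some server $i\le f+1$ is correct. It eventually appends the caller's tag, and it sends all its entries to the caller. The value of each entry was forwarded to all writers before that entry was appended. So the caller's thread for $i$ processes every entry up to and including its own, and the call returns.

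*Reads, when infinitely many writes are invoked.* Some writer invokes infinitely many writes and is therefore correct. It receives the reader's request through a correct server and answers it. The read returns.

*Reads, when finitely many writes are invoked.* Let $\tau^*$ be the largest tag that is ever dispersed. Since sync is called only on dispersed tags, $z\le\tau^*$.

Channels are reliable, so each correct server eventually holds a fixed tag that is at least $\tau^*$. The tags above $\tau^*$ that servers hold are started and never dispersed. By Lemma 10 there are at most $\mu$ of them.

Thus at least $N-f$ correct servers eventually hold at most $\mu+1$ distinct tags, all at least $z$. Some tag is held by $k$ of them. The reader's polling finds these symbols, and the read returns. This proves Theorem 2. ∎

**Remark.** Suppose one designated server is guaranteed not to crash. Then disperse can use that server alone, and Lemma 10 holds with 1 in place of $\mu$. So $D/\lceil(N-f)/2\rceil+o(D)$ bits per server suffice for any fixed number of writers. The growth of storage with concurrency thus comes from the lack of a reliable way to agree on the order of writes.

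## 6. What remains open

The gap between $\rho$ and $\lfloor\rho\rfloor$ remains when $\rho$ is not an integer. With gossip, there is also the difference between $\mu$ and $\mu'$, and a constant-factor gap for total storage. Corollary 9 is not claimed to be tight.

The lower bound assumes termination in every fair execution, as in [6, 12]. It does not cover randomized algorithms that terminate only with probability 1.

The algorithm minimizes server storage alone. For $\nu>f+1$ it makes heavy use of communication and writer memory, and it is open how far these can be reduced.
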